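\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\KX}{{\mathcal K}_0(X)}
\newcommand{\N}{{\mathcal N}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\PB}{{\mathcal P}{\bf B}X}
\newcommand{\CB}{{\bf C}{\bf B}X}
\newcommand{\up}{{\Uparrow}}

\begin{document}

\title[Which Hyperspaces Have Computational Models?]
{Which Hyperspaces of Quasi-metric Spaces Have Computational Models?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine when the hyperspace $\KX$ of nonempty compact
subsets of a quasi-metric space $(X,d)$ has a computational model.
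Ali-Akbari and Pourmahdian stated that it has one whenever $(X,d)$ is $T_1$
and sequentially Yoneda-complete. The Sorgenfrey line is a counterexample.
We prove that, for these spaces and also for all Hausdorff quasi-metric
spaces, $\KX$ has a computational model if and only if the topology of $X$
is induced by some Smyth-complete quasi-metric. The criterion is the same
for the Vietoris topology and for the topology of the Hausdorff quasi-metric
$H_d$, and no precompactness assumption is needed. The proof includes a
characterization of Smyth-complete quasi-metrizability by the strong Choquet
game, for spaces of arbitrary weight.

Next, for the same spaces, we show that $(\KX,H_d)$ has a quantitative
computational model, directed complete rather than only $\omega$-complete,
if and only if $d$ itself is Smyth-complete. Finally, we show that the
$\omega$-Plotkin domain of a metric space is a dcpo if and only if the space
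is separable.
\end{abstract}

\maketitle

\section*{Introduction}

A computational model of a topological space is an embedding of the space
into a continuous dcpo which matches the maximal points of the two. For a
$T_1$ space this is a solution of the maximal point space problem. In this
paper, we ask which quasi-metric spaces $(X,d)$ have the property that the
hyperspace $\KX$ of their nonempty compact subsets has such a model.

Edalat and Heckmann \cite{EH} modelled a complete metric space by its domain
${\bf B}X$ of formal balls, and represented compact sets in the Plotkin
powerdomain $\PB$. Ali-Akbari and Pourmahdian \cite{AP} carried this idea
over to quasi-metric spaces, using a chain completion $\CB$ called the
$\omega$-Plotkin domain. Their main results (Theorems 3.11 and 3.12 of
\cite{AP}) concern sequentially Yoneda-complete $T_1$ spaces. They state
that $\CB$ is an $\omega$-computational model of $\KX$ with the Vietoris
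topology, and that this hyperspace has a computational model. The same is
stated for the topology of the Hausdorff quasi-metric $H_d$, provided all
compact sets are $d^{-1}$-precompact. Later, Goubault-Larrecq
\cite[Section 15]{G} proved that the quasi-lenses of an algebraic
Yoneda-complete space form an algebraic Yoneda-complete space, whose
$d$-Scott topology is the Vietoris topology; see also \cite{BBR}. There the
base space carries the $d$-Scott topology. This agrees with the open ball
topology used in \cite{AP} and here for Smyth-complete spaces, but not in
general.

The statements of \cite{AP} just quoted are not correct. A space with a
computational model is Choquet-complete, as Martin observed \cite{M}. In the
hyperspace of the Sorgenfrey line, however, the first player of the Choquet
game can play finite sets $\{x_0<\dots<x_n\}$. He thereby forces the outcome
to contain a strictly increasing sequence, which no compact set does. The
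gap in \cite{AP} lies in the description of the maximal elements of $\CB$
(Lemma 3.7 there): these need not have radius zero, and need not determine
compact sets.

Our main result, Theorem \ref{main}, gives the exact range of validity. Let
$(X,d)$ be $T_1$ and sequentially Yoneda-complete, or let it be Hausdorff.
Then $\KX$ has a computational model if and only if $X$ admits a
Smyth-complete quasi-metric, possibly different from $d$. This holds for both
topologies on $\KX$, without any assumption of $d^{-1}$-precompactness. It
also solves the maximal point space problem for the hyperspaces of all
quasi-metric spaces, with no further hypothesis (Corollary \ref{maxpoint}).
In particular, the model of $\KX$ built from an arbitrary model of $X$,
which was asked for in \cite{AP}, does not exist in general.

The proof has three new steps. First, a winning strategy in the Choquet game
on $\KX$ is turned into a convergent winning strategy on $X$, in the sense of
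Dorais and Mummert \cite{DM}. (Choquet games were used earlier in the study
of hyperspaces of metrizable and Moore spaces \cite{BHZ}.) Secondly, such a
strategy is turned into a Smyth-complete quasi-metric (Theorem
\ref{remetr}). This was known for countably based spaces, by de Brecht
\cite{dB}, and K\"unzi \cite{K} had characterized Smyth-complete
quasi-metrizability of quasi-metrizable Moore spaces by means of
$\lambda$-bases. We need neither restriction. Thirdly, a model for the
Vietoris topology is turned into a model for the finer topology of $H_d$.
The remaining step, the model for Smyth-complete spaces in Section
\ref{balls}, closely parallels \cite{G}. We prove it directly, for ordinary
compact sets.

In Section \ref{quant}, we take up the problem, posed in \cite{AP}, of
finding a quantitative computational model of $(\KX,H_d)$ which is a dcpo.
For the spaces above, one exists if and only if $d$ itself is Smyth-complete.

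We conclude by returning to $\PB$ and $\CB$. For a Hausdorff space, $\PB$ is
a computational model of $\KX$ exactly when all closed balls are compact.
For a metric space, $\CB$ is a dcpo, or is isomorphic to $\PB$, exactly when
$X$ is separable. This answers two further questions of \cite{AP}.

\section{Preliminaries}

We refer to \cite{AJ} for domain theory. Dcpos carry the Scott topology, and
$\up b=\{p: b\ll p\}$. An \emph{abstract basis} is a set with a transitive
relation $\prec$ having the interpolation property; every poset is one. A
\emph{round ideal} is a nonempty lower set in which any finitely many elements
have a common $\prec$-upper bound.

\begin{fact}[{\cite[Section 2.2.6]{AJ}}]\label{idl}
The round ideals of an abstract basis $A$, ordered by inclusion, form a
continuous dcpo $Idl(A)$. Directed suprema are unions, and the sets
$\{\I: a\in\I\}$, $a\in A$, form a base of the Scott topology.
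\end{fact}

\begin{defi}[\cite{AP}]
A \emph{computational model} of a $T_0$ space $Y$ is a continuous dcpo $P$
with a topological embedding $\phi:Y\to P$ such that
$\phi(Max\,Y)=Max\,P$. Here $Y$ carries its specialization order.
\end{defi}

\begin{lem}\label{cofinal}
An embedding $\phi$ of $Y$ into a continuous dcpo $P$ is a computational
model if and only if every element of $P$ lies below a point of $\phi(Y)$.
\end{lem}
\begin{proof}
Every element of a dcpo lies below a maximal one, which gives necessity. For
the converse, note that $\phi$ is an order embedding. If its image is
cofinal, then every maximal element of $P$ belongs to the image, and every
maximal element of the image is maximal in $P$.
\end{proof}

A \emph{quasi-metric} on $X$ is a map $d:X\times X\to[0,\infty)$ which
satisfies the triangle inequality and for which $d(x,y)=d(y,x)=0$ is
equivalent to $x=y$. The balls $\N_\epsilon(x)=\{y:d(x,y)<\epsilon\}$
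generate its topology, which is $T_1$ exactly when $d(x,y)=0$ implies $x=y$.
We put $\N_\epsilon(A)=\bigcup_{x\in A}\N_\epsilon(x)$ and
$d^*(x,y)=\max\{d(x,y),d(y,x)\}$. As in \cite{AP}, the space $(X,d)$ is
assumed bounded. Replacing $d$ by $\min\{d,1\}$ preserves the topology and
the two completeness properties below.

A sequence $(x_n)$ is \emph{Cauchy} if for each $\epsilon>0$ we have
$d(x_n,x_m)<\epsilon$ for all sufficiently large $n$ and all $m\geq n$. For
such a sequence the triangle inequality shows that $\lim_n d(x_n,y)$ and
$\lim_n d(y,x_n)$ exist for every $y$. In particular, a Cauchy sequence
converges to each of its cluster points. A point $z$ is its \emph{Yoneda
limit} if $d(z,y)=\lim_n d(x_n,y)$ for all $y$; then $d(x_n,z)\to0$. The
space is \emph{sequentially Yoneda-complete} if every Cauchy sequence has a
Yoneda limit, and \emph{Smyth-complete} if every Cauchy sequence converges
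in the metric $d^*$. A point $e$ is \emph{finite} if
$d(e,z)=\lim_n d(e,x_n)$ whenever $z$ is the Yoneda limit of a Cauchy
sequence $(x_n)$. The space is \emph{algebraic} if every point is the Yoneda
limit of a Cauchy sequence of finite points.

The second part of the next lemma is the point symmetry of compact $T_1$
spaces, due to Weston \cite{W}.

\begin{lem}\label{weston}
Let $(X,d)$ be $T_1$ and let $d(x_n,z)\to0$.
\begin{enumerate}[\rm(1)]
\item Every cluster point of $(x_n)$ equals $z$.
\item If all $x_n$ lie in a compact set $K$, then $z\in K$ and
$d^*(x_n,z)\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
A cluster point $x$ satisfies
$d(x,z)\leq\liminf_n(d(x,x_n)+d(x_n,z))=0$. This proves (1). In (2), every
subsequence has a cluster point in $K$, and this point is $z$.
\end{proof}

The \emph{Vietoris topology} $\tau_V$ on $\KX$ is generated by the sets
$\Box V=\{K:K\subseteq V\}$ and $\Diamond V=\{K:K\cap V\neq\emptyset\}$,
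with $V$ open. We write $H$ for the \emph{Hausdorff quasi-metric}
\[
H_d(K,L)=\max\Big\{\sup_{x\in K}d(x,L),\ \sup_{y\in L}d(K,y)\Big\},
\]
and $\tau_H$ for its topology. The letter $E$ stands for a nonempty finite
subset of $X$, and $\langle E,\epsilon\rangle=\{K:H(E,K)<\epsilon\}$. An
\emph{approximating sequence} for $K\in\KX$ is an increasing sequence of
finite sets $E_n\subseteq K$ with $K\subseteq\N_{1/n}(E_n)$. One exists by
compactness, and it satisfies $H(E_n,K)\to0$.

\begin{lem}\label{hyper}
Let $(X,d)$ be $T_1$ and $K,L\in\KX$.
\begin{enumerate}[\rm(1)]
\item We have
$\langle E,\epsilon\rangle=\Box\N_\epsilon(E)\cap\bigcap_{x\in E}\Diamond\N_\epsilon(x)$,
and these sets form a base of $\tau_V$. Hence $\tau_V\subseteq\tau_H$, and a
finite set has the same neighbourhoods in both topologies.
\item $H(K,L)=0$ if and only if $L\subseteq K\subseteq cl\,L$. This relation
is the specialization order of both topologies, which are therefore $T_0$.
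\item If $(E_n)$ is an approximating sequence for $K$, then $\bigcup_nE_n$
is $d^*$-dense in $K$. Moreover, $H(K,L)=\lim_nH(E_n,L)$, and
$H(E,K)=\lim_nH(E,E_n)$ for every finite $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A compact subset of $\N_\epsilon(E)$ lies in $\N_{\epsilon'}(E)$ for
some $\epsilon'<\epsilon$. This gives the formula. Let
$K\in\Box U\cap\Diamond V_1\cap\dots\cap\Diamond V_k$ and pick
$x_i\in K\cap V_i$. By compactness there is $\epsilon>0$ with
$\N_\epsilon(K)\subseteq U$ and $\N_\epsilon(x_i)\subseteq V_i$ for all $i$.
Choose a finite $E\subseteq K$ containing the $x_i$, with
$K\subseteq\N_\epsilon(E)$. Then $\langle E,\epsilon\rangle$ contains $K$
and lies in the given open set.

(2) By Lemma \ref{weston}, $d(K,y)=0$ if and only if $y\in K$. Also,
$d(x,L)=0$ if and only if $x\in cl\,L$. This proves the first claim. If $K$
is below $L$ for $\tau_V$, the sets $\Box(X\setminus\{y\})$ and $\Diamond V$
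show that $L\subseteq K\subseteq cl\,L$. The converse follows from
$\tau_V\subseteq\tau_H$.

(3) Density follows from Lemma \ref{weston}. Consequently
$\sup_{x\in E_n}d(x,L)$ increases to $\sup_{x\in K}d(x,L)$, and $d(x,E_n)$
decreases to $d(x,K)$ for each $x$. Since $E_n\subseteq K$, we obtain
$H(K,L)\leq\liminf_nH(E_n,L)$ and $\limsup_nH(E,E_n)\leq H(E,K)$. The
opposite estimates follow from the triangle inequality and $H(E_n,K)\to0$.
\end{proof}

Finally, we recall the \emph{strong Choquet game}. In round $n\geq0$, player
$\beta$ chooses a point $x_n$ and an open set $V_n$ with
$x_n\in V_n\subseteq U_{n-1}$, where $U_{-1}$ is the whole space. Player
$\alpha$ answers with an open set $U_n$ such that $x_n\in U_n\subseteq V_n$.
The space is \emph{Choquet-complete} if $\alpha$ has a strategy ensuring
$\bigcap_nU_n\neq\emptyset$. It is \emph{convergence Choquet-complete} if
$\alpha$ has a strategy ensuring that $(U_n)$ is a neighbourhood base at
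some point \cite{DM,BGJL}. We call such a strategy \emph{convergent}.

\begin{lem}[Martin \cite{M}]\label{martin}
A space with a computational model is Choquet-complete.
\end{lem}
\begin{proof}
Regard the space $Y$ as a subspace of its model $P$. Given the move
$(y_n,O_n\cap Y)$ with $O_n$ Scott open, $\alpha$ picks $b_n\ll y_n$ in
$O_n$, with $b_{n-1}\ll b_n$ if $n>0$, and answers $\up b_n\cap Y$. By Lemma
\ref{cofinal} some point of $Y$ lies above $\sup_nb_n$. This point belongs
to all the answers.
\end{proof}

\section{The space of formal balls of $\KX$}\label{balls}

Throughout this section $(X,d)$ is a Smyth-complete $T_1$ space. Let
${\bf B}\KX=\KX\times[0,\infty)$ be the poset of formal balls of the
hyperspace, ordered by
\[
(K,r)\sqsubseteq(L,s)\iff H(K,L)\leq r-s .
\]
Let $A$ be the set of pairs $(E,\epsilon)$ with $E$ finite and $\epsilon>0$,
and put $(E,\epsilon)\prec(E',\epsilon')$ if $H(E,E')<\epsilon-\epsilon'$.
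This is an abstract basis. Define
\[
\Theta(K,r)=\{(E,\epsilon)\in A: H(E,K)<\epsilon-r\}.
\]
We show that $\Theta$ identifies ${\bf B}\KX$ with $Idl(A)$. The use of
K\"onig's lemma in the first step follows \cite{EH,AP}.

\begin{lem}\label{threads}
Let $(E_n,\epsilon_n)_{n\geq0}$ be a $\prec$-ascending sequence in $A$ and
$r=\inf_n\epsilon_n$. Then the round ideal it generates is $\Theta(K,r)$ for
some $K\in\KX$.
\end{lem}
\begin{proof}
Put $\rho_n=\epsilon_n-r>0$. A \emph{thread} is a sequence of points
$x_n\in E_n$ with $d(x_n,x_{n+1})<\rho_n-\rho_{n+1}$ for all $n$. By the
definition of $H$, every point of every $E_n$ lies on a thread. Along a
thread the balls $\N_{\rho_n}(x_n)$ decrease. A thread is Cauchy, and its
$d^*$-limit $z$ satisfies
\[
d(x_n,z)\leq d(x_n,x_{n+1})+\rho_{n+1}<\rho_n .
\]
Let $K$ be the set of these limits. Then $K\subseteq\N_{\rho_n}(E_n)$, and
$K$ meets $\N_{\rho_n}(x)$ for each $x\in E_n$.

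Let $\U$ be an open cover of $K$. We claim that, for all large $n$, each
ball $\N_{\rho_n}(x)$ with $x\in E_n$ lies in a member of $\U$. Otherwise
there are arbitrarily long initial segments of threads none of whose balls
lies in a member of $\U$. By K\"onig's lemma there is an entire thread with
this property. Its limit $z$ belongs to some $U\in\U$. But then
$\N_{\rho_n}(x_n)\subseteq\N_{\rho_n+d(z,x_n)}(z)\subseteq U$ for large $n$,
a contradiction.

The claim shows that $K$ is compact, and Lemma \ref{hyper}(1) gives
$H(E_n,K)<\rho_n$. So the generated ideal is contained in $\Theta(K,r)$.
Conversely, let $H(E,K)<\eta<\epsilon-r$. The claim, applied to the cover
$\{\N_\eta(x):x\in E\}$, gives $E_n\subseteq\N_\eta(E)$ for large $n$. Each
of these finitely many balls contains the limit of a thread, and so meets
$E_n$ for large $n$. Hence $H(E,E_n)<\eta<\epsilon-\epsilon_n$ eventually,
that is, $(E,\epsilon)\prec(E_n,\epsilon_n)$.
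\end{proof}

\begin{prop}\label{iso}
The map $\Theta$ is an order isomorphism of ${\bf B}\KX$ onto $Idl(A)$.
\end{prop}
\begin{proof}
Let $(E_n)$ be an approximating sequence for $K$, and put
$a_n=(E_n,\,r+H(E_n,K)+1/n)$. The set $\Theta(K,r)$ is a lower set
containing every $a_n$. By Lemma \ref{hyper}(3), each of its elements is
$\prec a_n$ for all large $n$. So it is a round ideal.

The triangle inequality shows that $\Theta$ is monotone. If
$\Theta(K,r)\subseteq\Theta(L,s)$, then $H(E_n,L)<r-s+H(E_n,K)+1/n$ for all
$n$. Lemma \ref{hyper}(3) then gives $H(K,L)\leq r-s$. Thus $\Theta$ is an
order embedding.

Now let $\I$ be a round ideal and $r$ the infimum of its radii. Every
countable subset of $\I$ is dominated by an ascending sequence in $\I$ whose
radii tend to $r$. By Lemma \ref{threads}, it is therefore enough to find a
countable cofinal subset of $\I$.

Take one such sequence. It generates an ideal $\Theta(L,r)\subseteq\I$. Let
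$S$ be a countable $d^*$-dense subset of $L$. Given $a\in\I$, take another
such sequence, dominating both $a$ and the first one. It generates an ideal
$\Theta(K,r)$ with
\[
\Theta(L,r)\cup\{a\}\subseteq\Theta(K,r)\subseteq\I .
\]
Thus $H(L,K)=0$, and so $K\subseteq L$. By the first paragraph,
$a\prec(E,\epsilon)\in\Theta(K,r)$ for some $(E,\epsilon)$ with
$E\subseteq K$. Both relations are strict inequalities. They survive a small
change of $\epsilon$ and a $d^*$-small displacement of the points of $E$. So
we may take $\epsilon$ rational and $E\subseteq S$. There are only countably
many such pairs.
\end{proof}

\begin{thm}\label{positive}
If $(X,d)$ is Smyth-complete and $T_1$, then ${\bf B}\KX$, with the map
$\iota(K)=(K,0)$, is a computational model of $(\KX,\tau_V)$.
\end{thm}
\begin{proof}
By Proposition \ref{iso} and Fact \ref{idl}, ${\bf B}\KX$ is a continuous
dcpo, and the preimages under $\iota$ of its basic Scott open sets are the
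sets $\langle E,\epsilon\rangle$. So $\iota$ is an embedding, by Lemma
\ref{hyper}(1). Since $(K,r)\sqsubseteq(K,0)$, Lemma \ref{cofinal} applies.
\end{proof}

\section{Smyth-complete quasi-metrization}

In this section no separation beyond $T_0$ is assumed. We first show that a
convergent strategy forces every compatible quasi-metric to be nearly
symmetric on relatively open sets.

\begin{lem}\label{fragment}
Let $(X,d)$ be convergence Choquet-complete. For every nonempty
$S\subseteq X$ and every $\epsilon>0$ there is an open set $V$ such that
$V\cap S$ is nonempty and has $d^*$-diameter at most $\epsilon$.
\end{lem}
\begin{proof}
Suppose not, and let $\alpha$ follow a convergent strategy. Player $\beta$
chooses points $x_n\in S$ and plays $V_n=U_{n-1}\cap\N_{2^{-n}}(x_n)$. Since
$U_n\cap S$ has diameter greater than $\epsilon$, he can choose
$x_{n+1}\in U_n\cap S$ with $d^*(x_n,x_{n+1})>\epsilon/2$. The sets $U_n$
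form a base at some point $z$. From $x_n\in U_n$ we get $d(z,x_n)\to0$, and
from $z\in V_n$ we get $d(x_n,z)\to0$. Hence $d^*(x_n,x_{n+1})\to0$, a
contradiction.
\end{proof}

The well-ordered covers in the next proof are a device from the theory of
bases of countable order; see Wicke and Worrell \cite{WW}. The easy half of
the theorem is also a consequence of \cite{GN}.

\begin{thm}\label{remetr}
A quasi-metrizable space admits a Smyth-complete quasi-metric if and only if
it is convergence Choquet-complete.
\end{thm}
\begin{proof}
Let $d$ be Smyth-complete. Player $\alpha$ answers $(x_n,V_n)$ with
$U_n=\N_{\delta_n}(x_n)$, where $\delta_n\leq2^{-n}$ and
$\N_{2\delta_n}(x_n)\subseteq V_n$. Then $(x_n)$ is Cauchy. Its $d^*$-limit
$z$ satisfies $d(x_n,z)\leq\delta_n$, so $z\in\bigcap_nV_n=\bigcap_nU_n$.
Since $U_n\subseteq\N_{\delta_n+d(z,x_n)}(z)$, the sets $U_n$ form a base at
$z$.

Conversely, let $d$ be a compatible bounded quasi-metric and $\sigma$ a
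convergent strategy. We build a tree of finite sequences of ordinals. A node
$t$ of length $n$ carries a partial play of $n$ rounds according to
$\sigma$, the last answer $U_t$ in this play, and a nonempty set
$P_t\subseteq U_t$. The root carries the empty play, with $U_t=P_t=X$.

The successors $t\xi$ of a node $t$ of length $n$ are defined by recursion
on $\xi$, for as long as
\[
R_\xi=P_t\setminus\bigcup_{\eta<\xi}U_{t\eta}
\]
is nonempty. By Lemma \ref{fragment}, choose an open $V\subseteq U_t$ such
that $V\cap R_\xi$ has $d^*$-diameter at most $2^{-n}$ and contains a point
$x$. Extend the play of $t$ by the move $(x,V)$. Let $U_{t\xi}$ be the
answer of $\sigma$, and put $P_{t\xi}=R_\xi\cap U_{t\xi}$. This set contains
$x$, so the recursion terminates.

The sets $P_{t\xi}$ partition $P_t$: a point $y\in P_t$ belongs to
$P_{t\xi}$ for the least $\xi$ with $y\in U_{t\xi}$. Hence each $y\in X$
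lies in $P_t$ for exactly one node $t=t_n(y)$ of length $n$. The nodes of
length $n$ are well-ordered lexicographically, and for each such node $t$,
\[
y\in U_t\ \Longrightarrow\ t_n(y)\leq t. \tag{$*$}
\]
This follows by induction on $n$. Indeed, let $y\in U_{t\xi}\subseteq U_t$.
Either $t_n(y)<t$, or $y\in P_t$ and the least index for $y$ is at most
$\xi$. In both cases $t_{n+1}(y)\leq t\xi$.

Now define, with $\sup\emptyset=0$,
\[
e(x,y)=\sup\{2^{-n}:t_n(x)<t_n(y)\},\qquad d'=\max\{d,e\}.
\]
If $t_n(x)<t_n(z)$, then $t_n(x)<t_n(y)$ or $t_n(y)<t_n(z)$. So $e$
satisfies the triangle inequality, and $d'$ is a bounded quasi-metric. Note
that $e(x,y)<2^{-n}$ if and only if $t_n(y)\leq t_n(x)$. By $(*)$, this holds
for all $y$ in the open neighbourhood $U_{t_n(x)}$ of $x$. Therefore $d'$
and $d$ induce the same topology.

Let $(x_k)$ be $d'$-Cauchy. For each $n$ the sequence $(t_n(x_k))_k$ is
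eventually non-increasing, hence eventually equal to some node $s_n$. The
nodes $s_n$ form a branch of the tree, and so determine a play according to
$\sigma$. Thus $(U_{s_n})$ is a base at some point $z$. For each $n$ we have
$x_k\in P_{s_n}\subseteq U_{s_n}$ eventually, so $x_k\to z$.

We claim that $z\in P_{s_n}$ for every $n$. From $z\in U_{s_n}$ and $(*)$ we
get $t_n(z)\leq s_n$. For large $k$ we have $x_k\in U_{t_n(z)}$, and $(*)$
gives $s_n\leq t_n(z)$. This proves the claim. So $x_k$ and $z$ both lie in
$P_{s_n}$ for large $k$. For $n\geq1$ this set has $(d')^*$-diameter at most
$2^{-n+1}$. Hence $(d')^*(x_k,z)\to0$.
\end{proof}

Smyth-complete spaces are \emph{domain-complete}, that is, $G_\delta$
subspaces of continuous dcpos \cite{BGJL}. So Theorem \ref{remetr} also
gives a positive answer, for quasi-metrizable spaces, to the question
whether sober convergence Choquet-complete spaces are domain-complete. That
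question was raised in \cite{BGJL} and is recorded as open in \cite{XSHZ}.

\section{Computational models of $\KX$}

We call $(X,d)$ \emph{admissible} if it is Hausdorff, or if it is $T_1$ and
sequentially Yoneda-complete. This hypothesis is used only through the
following lemma.

\begin{lem}\label{key}
Let $(X,d)$ be admissible, let $(x_n)$ be Cauchy, and put
$F_n=\{x_0,\dots,x_n\}$. If $H(F_n,K)\to0$ for some $K\in\KX$, then $(x_n)$
converges.
\end{lem}
\begin{proof}
It is enough to find a cluster point. We have $d(x_i,K)=0$ for every $i$. So
if $K$ is closed, it contains the whole sequence, and we are done. This
covers the case that $X$ is Hausdorff and the case that $K$ is finite.

Suppose then that $K$ is infinite and that $(x_n)$ has a Yoneda limit $z$.
Every $y\in K$ satisfies $\inf_id(x_i,y)=0$. If $y$ is not a term of the
sequence, then each $d(x_i,y)$ is positive. Hence
$d(z,y)=\lim_id(x_i,y)=0$, and $y=z$. It follows that $K$ contains
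infinitely many terms of the sequence. These have a cluster point in $K$.
\end{proof}

\begin{prop}\label{game}
Let $(X,d)$ be admissible. If $\KX$ is Choquet-complete for $\tau_V$ or for
$\tau_H$, then $X$ is convergence Choquet-complete.
\end{prop}
\begin{proof}
Let $\Sigma$ be a winning strategy on $\KX$, and put $\U_{-1}=\KX$. In
either topology, the sets $\langle E,\delta\rangle$ form a base at the
finite set $E$.

We first find a winning strategy $\sigma$ on $X$. Given the move
$(x_n,V_n)$, submit $(\{x_n\},\,\U_{n-1}\cap\Box V_n)$ to $\Sigma$, and let
$\U_n$ be its answer. Answer in $X$ with a ball
$\N_\delta(x_n)\subseteq V_n$ such that
$\langle\{x_n\},\delta\rangle\subseteq\U_n$. This ensures
$\{x_{n+1}\}\in\U_n$. Any $K\in\bigcap_n\U_n$ is a nonempty subset of
$\bigcap_nV_n$, so $\sigma$ is winning.

Next we define a convergent strategy, running $\sigma$ and a new play of
$\Sigma$ side by side. Given the move $(x_n,V_n)$, let $W_n$ be the answer
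of $\sigma$, and put $F_n=\{x_0,\dots,x_n\}$. Submit
$(F_n,\,\U_{n-1}\cap\langle F_n,2^{-n}\rangle)$ to $\Sigma$, and let $\U_n$
be its answer. Choose $\delta_n\leq2^{-n}$ such that
\[
\langle F_n,\delta_n\rangle\subseteq\U_n
\quad\text{and}\quad
U_n=\N_{\delta_n}(x_n)\subseteq W_n ,
\]
and answer with $U_n$. The next move of $\beta$ is legal against $\sigma$.
It also satisfies $H(F_n,F_{n+1})\leq d(x_n,x_{n+1})<\delta_n$, so
$F_{n+1}\in\U_n$ and the play against $\Sigma$ can continue.

The resulting sequence $(x_n)$ is Cauchy. Since $\Sigma$ wins, there is a
compact $K$ with $H(F_n,K)<2^{-n}$ for all $n$. By Lemma \ref{key}, $(x_n)$
converges. Since $\sigma$ wins, there is a point
$z\in\bigcap_nV_n=\bigcap_nU_n$, and $d(x_n,z)\to0$. By Lemma
\ref{weston}(1), $x_n\to z$. Finally
$U_n\subseteq\N_{\delta_n+d(z,x_n)}(z)$, so $(U_n)$ is a base at $z$.
\end{proof}

To pass from $\tau_V$ to $\tau_H$ we use a general lemma. It is modelled on
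the theorem of Bennett and Lutzer that $G_\delta$ subspaces inherit domain
representability \cite{BL}, and its finite conditions resemble those of
Mummert and Stephan \cite{MS}.

\begin{lem}\label{refine}
Let $(Y,\tau)$ have a computational model. Let $\tau'\supseteq\tau$ be a
topology in which every point has a neighbourhood base consisting of
$G_\delta$ sets of $\tau$. Then $(Y,\tau')$ has a computational model.
\end{lem}
\begin{proof}
Regard $(Y,\tau)$ as a subspace of its model $P$. Consider triples
$p=(b_p,\G_p,n_p)$, where $b_p\in P$, $n_p\in\mathbb N$, and $\G_p$ is a
finite set of decreasing sequences $G=(G_k)_k$ of $\tau$-open sets. Put
\[
[p]=\up b_p\cap Y\cap\bigcap_{G\in\G_p}\bigcap_kG_k ,
\]
and let $O(p)$ be the $\tau'$-interior of $[p]$. Call $p$ a
\emph{condition} if $O(p)\neq\emptyset$ and
$\up b_p\cap Y\subseteq G_{n_p}$ for all $G\in\G_p$. For conditions $p,q$,
put $p<q$ if
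\[
b_p\ll b_q,\qquad \G_p\subseteq\G_q,\qquad n_p<n_q,\qquad [q]\subseteq O(p).
\]
This is a strict partial order. Let $Q$ be the resulting poset.

Let $W\in\tau'$, let $p_1,\dots,p_m\in Q$ with $m\geq0$, and let $y$ belong
to $W'=W\cap O(p_1)\cap\dots\cap O(p_m)$. We claim that there is a condition
$q>p_1,\dots,p_m$ with $y\in O(q)\subseteq W$. Choose a decreasing sequence
$G'$ of $\tau$-open sets whose intersection is a $\tau'$-neighbourhood of
$y$ inside $W'$. Put $\G_q=\{G'\}\cup\bigcup_i\G_{p_i}$, and take $n_q$
greater than every $n_{p_i}$. The set $\bigcap_{G\in\G_q}G_{n_q}$ is a
$\tau$-neighbourhood of $y$. So there is $b_q\ll y$, way above every
$b_{p_i}$, such that $\up b_q\cap Y$ lies in this set. Now $[q]$ is a finite
intersection of $\tau'$-neighbourhoods of $y$, and $[q]\subseteq W'$. This
proves the claim.

By the claim, the sets $O(p)$ form a base of $\tau'$, and
$\psi(y)=\{p:y\in O(p)\}$ is an ideal of $Q$. The preimage of
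$\{\I:p\in\I\}$ under $\psi$ is $O(p)$. So $\psi$ embeds $(Y,\tau')$ into
$Idl(Q)$. By Lemma \ref{cofinal}, it remains to show that each ideal $\I$ is
contained in some $\psi(y)$.

If $\I$ has a greatest element $p$, take any $y\in O(p)$. Otherwise, each
$p\in\I$ has elements $q>p$ in $\I$ with $n_q$ arbitrarily large. By Lemma
\ref{cofinal}, some $y\in Y$ lies above the directed set $\{b_p:p\in\I\}$.
Then $y\in\up b_p$ for every $p\in\I$. Given $p\in\I$, $G\in\G_p$ and $k$,
choose $q>p$ in $\I$ with $n_q\geq k$. We get
$y\in\up b_q\cap Y\subseteq G_{n_q}\subseteq G_k$. Thus $y\in[p]$ for every
$p\in\I$. Since $[q]\subseteq O(p)$ for $q>p$, it follows that
$\I\subseteq\psi(y)$.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{main}
Let $(X,d)$ be a quasi-metric space which is either Hausdorff, or $T_1$ and
sequentially Yoneda-complete. The following are equivalent.
\begin{enumerate}[\rm(1)]
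\item $(\KX,\tau_V)$ has a computational model.
\item $(\KX,\tau_H)$ has a computational model.
\item $\KX$ is Choquet-complete in at least one of the two topologies.
\item $X$ is convergence Choquet-complete.
\item The topology of $X$ is induced by a Smyth-complete quasi-metric.
\end{enumerate}
The implications
$(4)\Leftrightarrow(5)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$ hold for
every $T_1$ quasi-metric space.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Let $K\in\KX$, and let $S$ be a countable $d^*$-dense
subset of $K$ (Lemma \ref{hyper}(3)). For every $\epsilon>0$,
\[
\{L:H(K,L)\leq\epsilon\}=\bigcap_{m\geq1}\Big(\Box\N_{\epsilon+1/m}(K)\cap
\bigcap_{x\in S}\Diamond\N_{\epsilon+1/m}(x)\Big).
\]
These sets form a $\tau_H$-neighbourhood base at $K$, and they are
$G_\delta$ sets of $\tau_V$. So Lemma \ref{refine} applies.

$(2)\Rightarrow(3)$ is Lemma \ref{martin}, $(3)\Rightarrow(4)$ is
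Proposition \ref{game}, and $(4)\Leftrightarrow(5)$ is Theorem \ref{remetr}.
Since $\tau_V$ depends only on the topology of $X$, $(5)\Rightarrow(1)$
follows from Theorem \ref{positive}. Only $(3)\Rightarrow(4)$ uses
admissibility.
\end{proof}

\begin{cor}\label{maxpoint}
Let $(X,d)$ be any quasi-metric space, and give $\KX$ either of the
topologies $\tau_V$ and $\tau_H$. Then $\KX$ is homeomorphic to the maximal
point space of a continuous dcpo if and only if $X$ is Hausdorff and admits
a Smyth-complete quasi-metric.
\end{cor}
\begin{proof}
The maximal point spaces of continuous dcpos are exactly the $T_1$ spaces
with a computational model. By Theorem \ref{main}, it suffices to show that
$\KX$ is $T_1$ if and only if $X$ is Hausdorff.

If $X$ is Hausdorff, compact sets are closed, and Lemma \ref{hyper}(2)
applies. Conversely, let $\KX$ be $T_1$. The singletons form a copy of $X$,
so $X$ is $T_1$. Suppose that $x\neq y$ have no disjoint neighbourhoods.
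Then some sequence $(x_n)$ converges to both points, and we may assume that
$x_n\neq x$ for all $n$. The compact sets $L=\{y\}\cup\{x_n:n\geq0\}$ and
$K=L\cup\{x\}$ are distinct, and $H(K,L)=0$. This is a contradiction.
\end{proof}

\begin{exa}\label{examples}\hfill
\begin{enumerate}[(1)]
\item Let ${\mathbb R}_l$ be the Sorgenfrey line, with
$d(x,y)=\min\{y-x,1\}$ for $x\leq y$ and $d(x,y)=1$ otherwise. It is
Hausdorff. A Cauchy sequence is eventually non-decreasing and bounded, and
its Euclidean limit is its Yoneda limit. Its compact sets are
$d^{-1}$-precompact \cite[Example 3.14]{AP}. The metric $d^*$ is the discrete
metric and ${\mathbb R}_l$ has no isolated points, so the conclusion of
Lemma \ref{fragment} fails. By Theorem \ref{main},
${\mathcal K}_0({\mathbb R}_l)$ has no computational model in either
topology. This refutes both parts of \cite[Theorem 3.12]{AP}. The line
${\mathbb R}_l$ itself is known to have a model, as one also sees by
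applying Lemma \ref{refine} to the Euclidean line.

\item Let $X=\{1,2,\dots\}\cup\{\infty\}$, with $d(\infty,n)=1/n$ and all
other distances between distinct points equal to $1$. Cauchy sequences are
eventually constant, so $d$ is Smyth-complete. The compact set $X$ is not
$d^{-1}$-precompact: for $\epsilon<1$, no finite $E$ satisfies
$d(x,E)<\epsilon$ for all $x$. Nevertheless $(\KX,\tau_H)$ has a
computational model.
\end{enumerate}
\end{exa}

\section{A quantitative computational model of $\KX$}\label{quant}

We use the definition of \cite{AP}, in its directed complete form.

\begin{defi}
A \emph{quantitative computational model} of a quasi-metric space $(Y,d)$
consists of a continuous dcpo $P$, an algebraic sequentially Yoneda-complete
quasi-metric $D$ on $P$ whose specialization order is the order of $P$, and
an isometry $\phi:(Y,d)\to(P,D)$ with $\phi(Max\,Y)=Max\,P$.
\end{defi}

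\begin{lem}\label{yoneda}
Let $(X,d)$ be Smyth-complete and $T_1$. For every Cauchy sequence $(K_n)$
in $(\KX,H)$ there is $K\in\KX$ such that
\[
H(E,K)=\lim_nH(E,K_n)\quad\text{and}\quad H(K,L)=\lim_nH(K_n,L)
\]
for all finite $E$ and all $L\in\KX$.
\end{lem}
\begin{proof}
Both limits exist, so we may pass to a subsequence with
$H(K_n,K_{n+1})\leq2^{-n-1}$. Then $(K_n,2^{-n})$ is increasing in
${\bf B}\KX$. By Proposition \ref{iso} it has a supremum $(K,0)$, and
$\Theta(K,0)=\bigcup_n\Theta(K_n,2^{-n})$. Thus $H(E,K)<\epsilon$ if and
only if $H(E,K_n)<\epsilon-2^{-n}$ for all large $n$. This gives the first
equality.

Since $H(K_n,K)\leq2^{-n}$, we have $\lim_nH(K_n,L)\leq H(K,L)$. Let $(E_m)$
be an approximating sequence for $K$. The triangle inequality and the first
equality give $H(E_m,L)\leq H(E_m,K)+\lim_nH(K_n,L)$. Now let $m\to\infty$
and use Lemma \ref{hyper}(3).
\end{proof}

\begin{thm}\label{quantmain}
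Let $(X,d)$ be either Hausdorff, or $T_1$ and sequentially Yoneda-complete.
Then $(\KX,H_d)$ has a quantitative computational model if and only if $d$
is Smyth-complete. In that case the model can be chosen so that it is also a
computational model of $(\KX,\tau_V)$.
\end{thm}
\begin{proof}
Let $d$ be Smyth-complete. Equip the model ${\bf B}\KX$ of Theorem
\ref{positive} with the usual quasi-metric on formal balls \cite{G},
\[
D((K,r),(L,s))=\max\{H(K,L)-r+s,\,0\}.
\]
Its specialization order is $\sqsubseteq$, and $\iota$ is an isometry. The
condition on maximal points holds by Theorem \ref{positive} and Lemma
\ref{hyper}(2).

Let $(K_n,r_n)$ be $D$-Cauchy. For each $\epsilon>0$ we have
$H(K_n,K_m)+r_m-r_n<\epsilon$ for all large $n$ and all $m\geq n$. Hence
$(r_n)$ converges to some $r\in[0,\infty)$, and then $(K_n)$ is Cauchy. Let
$K$ be given by Lemma \ref{yoneda}. The second equality of that lemma shows
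that $(K,r)$ is the Yoneda limit of $(K_n,r_n)$. The first shows that every
$(E,s)$ with $E$ finite is a finite point.

Finally, let $(E_n)$ be an approximating sequence for an arbitrary $K$. It
is Cauchy, because $H(E_n,E_m)\leq H(E_n,K)$ for $n\leq m$. By Lemma
\ref{hyper}(3), $(K,r)$ is the Yoneda limit of $(E_n,r)$. So $D$ is
algebraic.

Conversely, let $(P,D,\phi)$ be a quantitative computational model, and let
$(K_n)$ be Cauchy in $\KX$. The Yoneda limit of $(\phi(K_n))$ lies below a
maximal element of $P$, say $\phi(K)$. Therefore
$H(K_n,K)=D(\phi(K_n),\phi(K))\to0$.

Let $(x_n)$ be Cauchy in $X$. Applying the last observation to the
singletons $\{x_n\}$, we find a point $z$ with $d(x_n,z)\to0$. The sets
$F_n=\{x_0,\dots,x_n\}$ also form a Cauchy sequence, since
$H(F_n,F_m)\leq\max_{n\leq k\leq m}d(x_n,x_k)$. Applying the observation to
them and using Lemma \ref{key}, we see that $(x_n)$ converges. By Lemma
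\ref{weston}(1) its limit is $z$. Hence $d^*(x_n,z)\to0$.
\end{proof}

The conditions of Theorems \ref{main} and \ref{quantmain} are different. The
subspace $\{0\}\cup\{-1/n:n\geq1\}$ of ${\mathbb R}_l$ is discrete and
sequentially Yoneda-complete, but not Smyth-complete. Its hyperspace has a
computational model and no quantitative one.

\section{The Plotkin powerdomain and the $\omega$-Plotkin domain}

In this section $d$ need not be bounded. For formal balls
$(x,r),(y,s)\in X\times[0,\infty)$, put $(x,r)\prec(y,s)$ if $d(x,y)<r-s$.
For sets $F,G$ of formal balls, $F\prec G$ means that each element of $F$ is
$\prec$ some element of $G$, and each element of $G$ is $\succ$ some element
of $F$. The nonempty finite sets of formal balls form an abstract basis,
whose ideal completion is $\PB$. Its chain completion $\CB$ is the subposet
of those round ideals which are generated by an ascending sequence.

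Let $X$ be $T_1$. For $K\in\KX$, put
\[
K^*=\{F\text{ finite}:F\prec K\times\{0\}\}.
\]
Thus $F\in K^*$ says that the balls $\N_r(x)$, $(x,r)\in F$, cover $K$ and
that each of them meets $K$. By compactness this remains true when all radii
are decreased slightly. So, for an approximating sequence $(E_n)$, density
gives $F\prec E_n\times\{1/n\}\in K^*$ for all large $n$. Hence
$K^*\in\CB$, and $\phi(K)=K^*$ is the map studied in \cite{AP}. By Lemma
\ref{hyper}(1) and Fact \ref{idl}, it embeds $(\KX,\tau_V)$ into $\PB$.

Write $C(x,r)=\{y:d(x,y)\leq r\}$ for the closed balls. For
$S\subseteq C(x,r)$, consider the sets
\[
\{(x,r+\epsilon)\}\cup(E\times\{\epsilon\}),\qquad
E\subseteq S\text{ finite or empty},\quad\epsilon>0 .
\]
Such a set is $\prec$ any other one with a larger or equal $E$ and a smaller
$\epsilon$. So these sets generate a round ideal $\I(x,r,S)$. It belongs to
$\CB$ when $S$ is countable.

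\begin{thm}\label{plotkin}
Let $(X,d)$ be Hausdorff. Then $(\PB,\phi)$ is a computational model of
$(\KX,\tau_V)$ if and only if every closed ball $C(x,r)$ is compact.
\end{thm}
\begin{proof}
We use Lemma \ref{cofinal}. Suppose that $\I(x,r,C(x,r))\subseteq K^*$. Then
$K\subseteq\N_{r+\epsilon}(x)$ for all $\epsilon>0$, and every point of
$C(x,r)$ lies in $cl\,K=K$. So $C(x,r)=K$ is compact.

Conversely, suppose that the closed balls are compact, and let $\I$ be a
round ideal. The sets $C(F)=\bigcup_{(x,r)\in F}C(x,r)$, $F\in\I$, form a
filtered family of compact closed sets. Let $K$ be their intersection. Given
$F\in\I$, choose $G\in\I$ with $F\prec G$. The open balls of $F$ cover
$C(G)$, and hence cover $K$. For $(x,r)\in F$, pick $(y,s)\in G$ with
$(x,r)\prec(y,s)$. The compact set $C(y,s)\subseteq\N_r(x)$ meets $C(G')$
for every $G'\succ G$ in $\I$, so it meets $K$. Thus $K$ is nonempty and
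$F\in K^*$. Hence $\I\subseteq K^*$.
\end{proof}

\begin{thm}\label{chain}
Let $(X,d)$ be a quasi-metric space.
\begin{enumerate}[\rm(1)]
\item If $(X,d^*)$ is separable, then $\CB=\PB$.
\item If $\CB$ is a dcpo, then $(X,d)$ is separable.
\end{enumerate}
In particular, for a metric space $X$ the following are equivalent: $\CB$ is
a dcpo; $\CB$ is order-isomorphic to $\PB$; $X$ is separable.
\end{thm}
\begin{proof}
(1) Fix a countable $d^*$-dense set. Let $F$ belong to a round ideal $\I$,
and choose $F\prec G\prec G'\in\I$. A small perturbation of $G$ preserves
both relations. So we may assume that $G$ has rational radii and centres in
the fixed set. Thus $\I$ has a countable cofinal subset, and hence a cofinal
ascending sequence.

(2) Fix $x$ and $r$. The ideals $\I(x,r,S)$, with $S\subseteq C(x,r)$
countable, form a directed subset of $\CB$. Let $(G_n)$ generate an upper
bound. For $y\in C(x,r)$ and $\epsilon>0$ we have
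$\{(x,r+\epsilon),(y,\epsilon)\}\prec G_n$ for some $n$. So
$\N_\epsilon(y)$ contains a centre of $G_n$. Therefore $C(x,r)$ lies in the
closure of a countable set. Now let $r$ range over the positive integers.
\end{proof}

\begin{exa}
Let $X$ carry the discrete metric. It is complete, and its compact sets are
finite.

If $X$ is countably infinite, then $\CB=\PB$ and $C(x,1)$ is not compact. By
Theorem \ref{plotkin}, $\CB$ has a maximal element outside the image of
$\phi$. So the assertions of \cite[Theorems 3.11 and 4.13]{AP} that $\CB$ is
an $\omega$-computational model, and a quantitative one, already fail here.
This is why Section \ref{balls} uses finite sets of balls with a common
radius.

If $X$ is uncountable, then $\CB$ is not a dcpo and is not isomorphic to
$\PB$. This is the example asked for at the end of \cite{AP}. It also shows
that Theorem 5.1(1) and Corollary 5.2 of that paper need an additional
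hypothesis.
\end{exa}

\section{Future Work}

Theorem \ref{main} covers all the spaces considered in \cite{AP}, and
Corollary \ref{maxpoint} covers all quasi-metric spaces. One case of the
former remains open. We do not know whether its implication
$(3)\Rightarrow(4)$ holds for $T_1$ spaces which are neither Hausdorff nor
sequentially Yoneda-complete. The hyperspace is then not $T_1$, and a
compact set may contain a Cauchy sequence in its closure without containing
any of its terms. So the proof of Lemma \ref{key} does not apply.

It would also be of interest to close the gap between the two conditions of
Theorem \ref{chain} for non-symmetric $d$.

\end{document}
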